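# MIRROR AVERAGING WITH OPTIMAL DEVIATIONS

Claude

*Autonomous unpublished manuscript*

Juditsky, Rigollet and Tsybakov showed that the best of $M$ estimators can be mimicked with expected excess risk $\beta(\log M)/n$ when the loss is exponentially concave in the mean. We find the optimal high-probability form of this result under the same hypothesis, without assuming a bounded loss or a well-specified model. A one-pass variant of mirror averaging has excess risk of order $\beta\log M\log(1/\delta)/n$ with probability $1-\delta$, and its leading constant is asymptotically optimal. We also determine the minimax rate in deviation for sparse and convex aggregation, for all values of the sample size, dictionary size and sparsity.

**1. Introduction.** Aggregation combines $M$ given estimators into one whose risk is close to the smallest of their risks. We work in the stochastic optimization framework of Juditsky, Rigollet and Tsybakov [10].

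Let $\Theta$ be the simplex in $\mathbb R^M$, $M\ge2$, with vertices $e_1,\dots,e_M$. We write $\theta^{(j)}$ for the components of $\theta$ and $|\theta|_0$ for the number of nonzero ones. We observe independent copies $Z_1,\dots,Z_n$ of a variable $Z\in\mathcal Z$ with unknown law $P$. The symbols $P_n,E_n$ refer to the sample, and $E$ integrates over $Z$ only. The loss is a measurable function $Q:\mathcal Z\times\Theta\to(-\infty,\infty]$ such that each $Q(Z,\theta)$ has an integrable negative part. The risk is $A(\theta)=EQ(Z,\theta)$. The letter $C$ denotes absolute constants, and $y_-=\max(-y,0)$.

Fix $\beta>0$ and put $p_\theta(z)=\exp(-Q(z,\theta)/\beta)$. Our basic condition is that, for every finite convex combination $\theta=\sum_kw^{(k)}\vartheta_k$ of points of $\Theta$,

$$E\,\frac{\sum_kw^{(k)}p_{\vartheta_k}(Z)}{p_\theta(Z)}\le1,\tag{1.1}$$

with $0/0=0$. It holds for all $P$ if $\theta\mapsto p_\theta(z)$ is concave. It also follows from the hypothesis of Theorem 4.2 in [10], namely that $E[p_\theta/p_{\theta'}]$ has a majorant which is concave in $\theta$ and equals 1 at $\theta=\theta'$. That theorem states that the mirror averaging aggregate $\tilde\theta_n$ satisfies

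$$E_nA(\tilde\theta_n)\le\min_jA(e_j)+\frac{\beta\log M}{n}.\tag{1.2}$$

Since the excess risk can be negative, (1.2) gives no deviation bound of the same order. In fact, Audibert [1] showed that this aggregate can have deviations of order $n^{-1/2}$.

Other aggregates achieve the remainder $(\log M+x)/n$ with probability $1-e^{-x}$, with constants that depend on boundedness assumptions [1, 12, 16]. For general exponentially concave losses, the closest result is due to van der Hoeven, Zhivotovskiy and Cesa-Bianchi [9]. If loss differences are at most $\beta b$, with $b\ge1$, their remainder is of order $\beta(\log M+bx)/n$. For unbounded losses, smoothing turns this into $\beta x\log(Mn)/n$, which is not $O(1/n)$ even for $M=2$.

For the Kullback–Leibler (KL) loss, Mourtada [14] found the optimal deviations for discrete distributions. Compton, Lugosi, Mourtada, Qian and Zhivotovskiy [6] then treated arbitrary dictionaries of densities. They obtained the rate $x(\log M)/n$ when the true density belongs to the dictionary, and $(M+x\log M)/n$ when it belongs to its convex hull. Their extensions to the misspecified case, which is the setting of (1.2), lose logarithmic factors.

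We show that (1.1) alone gives the optimal rates. For every $x\ge2$, a recursive aggregate satisfies

$$P_n\Big\{A(\hat\theta_n)\le\min_jA(e_j)+\frac{C\beta x\log M}{n}\Big\}\ge1-e^{-x}.\tag{1.3}$$

As $M,x\to\infty$, the constant $C$ can be replaced by $1+o(1)$. A second aggregate competes with all of $\Theta$ and is optimal for every sparsity level at once. To our knowledge, these results are new already for the KL loss.

Section 2 states the lower bounds and Section 3 defines the algorithm. The upper bounds are proved in Section 4 and illustrated in Section 5.

**2. The price of confidence.** The product $x\log M$ in (1.3) comes from events that are missing from the sample. Let $\mathcal Z=\{0,\dots,M\}$ and $0<\varepsilon<1$, and set

$$q_j=(1-\varepsilon)\delta_0+\varepsilon\delta_j,\qquad q_\theta=\sum_j\theta^{(j)}q_j,\qquad Q(z,\theta)=-\beta\log q_\theta(z).\tag{2.1}$$

Condition (1.1) holds for every $P$. An estimator is a measurable function of the sample with values in $\Theta$.

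PROPOSITION 2.1. *Let $\tilde\theta_n$ be any estimator.*

(i) *For some $j$, under $P=q_j$, we have $A(\tilde\theta_n)-A(e_j)\ge\beta\varepsilon\log M$ with probability at least $(1-\varepsilon)^n$.*

(ii) *Let $1\le s\le\min(n,M/2)$ and $\varepsilon=s/(4n)$. For some $\theta$ with $|\theta|_0=s$, under $P=q_\theta$, we have $A(\tilde\theta_n)-A(\theta)\ge\beta s\log\lfloor M/s\rfloor/(64n)$ with probability at least $2/7$.*

(iii) *Replace $q_1$ by $\delta_0$, and suppose that $A(\tilde\theta_n)-A(e_1)\le\beta\lambda/n$ under $P=\delta_0$. Then for some $j\ge2$, under $P=q_j$, with probability at least $(1-\varepsilon)^n$,*

$$A(\tilde\theta_n)-A(e_j)\ge\beta\varepsilon\log\frac{\varepsilon n(M-1)}{e\lambda}.$$

These are variants of lower bounds in [8, 14]. Short proofs are given in Section 6.

For $x\le n$, the choice $\varepsilon=x/(2n)$ gives $(1-\varepsilon)^n>e^{-x}$. Consider a procedure whose remainder at constant confidence is always at most $\beta\lambda/n$. By (i) and (iii), its worst-case remainder at confidence $1-e^{-x}$, for $\lambda\le x\le n$, is at least of order $\beta x\log(Mx/\lambda)/n$. Our upper bounds have this form.

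**3. The algorithm.** We define the recursion for a vector $f=(f_1,\dots,f_N)^\top$, where $f_k=p_{\vartheta_k}$ and $\vartheta_k\in\Theta$. Its parameters are $\eta\in(0,1)$, $\gamma\in(0,1]$, $\lambda\ge2$, and two probability vectors $\pi,\sigma\in\mathbb R^N$, with all $\pi_k>0$.

Let $\psi(y)=1/(1-y)$ for $y\le0$ and $\psi(y)=1+y$ for $y\ge0$. Define the potential

$$W(\zeta)=\log\sum_k\pi_ke^{\zeta^{(k)}}+\lambda\sum_k\sigma_k\psi(\zeta^{(k)}/\lambda).$$

Its partial derivatives are

$$\partial_kW(\zeta)=\frac{\pi_ke^{\zeta^{(k)}}}{\sum_l\pi_le^{\zeta^{(l)}}}+\frac{\sigma_k}{(1+\zeta^{(k)}_-/\lambda)^2}.\tag{3.1}$$

The procedure is as follows.

- Start from $\zeta_0=0$.
- For $i=0,\dots,n-1$, compute

$$w_i=\frac{\nabla W(\zeta_i)}{\|\nabla W(\zeta_i)\|_1},\qquad r_i^{(k)}(z)=\frac{f_k(z)}{w_i^\top f(z)},\qquad\zeta_{i+1}^{(k)}=\zeta_i^{(k)}+\log\big(1-\eta+\eta r_i^{(k)}(Z_{i+1})\big),$$

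  where $r_i^{(k)}(z)=1$ if $f(z)=0$.
- With $m=\lceil\gamma n\rceil$ and $n'=n-(m-1)/2$, output

$$\hat w=\frac1{mn'}\sum_{t=n-m}^{n-1}\sum_{i=0}^tw_i=\sum_{i=0}^{n-1}\alpha_iw_i,\qquad\alpha_i=\frac{\min(m,n-i)}{mn'}.\tag{3.2}$$

The $\alpha_i$ sum to one, and $(1-\gamma/2)n\le n'\le n$. The aggregate $\hat\theta_n$ is the output $\hat w$ for $N=M$, $\vartheta_j=e_j$ and uniform $\pi,\sigma$. It takes $O(nM)$ operations.

The increments of $\zeta_i$ are those of Prod [5] and Soft-Bayes [15]. For $\eta=1/2$ they correspond to the shifted loss of [9]. The use of a potential is classical [4]. The second term of (3.1) makes the weight of a poorly performing candidate decay only polynomially, as happens when learning rates are mixed [11]. The parameter $\lambda$ plays the role of the confidence-dependent smoothing in [14].

The idea of the proof is that if the oracle trails the algorithm by a margin $y$, unseen events cost an additional amount of order $x\log(1+y/\lambda)$. The margin itself pays for this.

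**4. Main results.** By Jensen's inequality, (1.1) implies

$$A\Big(\sum_kw^{(k)}\vartheta_k\Big)\le-\beta E\log\sum_kw^{(k)}p_{\vartheta_k}(Z),\tag{4.1}$$

a form of stochastic mixability [7]. In particular, $A$ is convex and

$$A(t\theta+(1-t)\theta')\le A(\theta)+\beta\log(1/t),\qquad0<t\le1.\tag{4.2}$$

The first theorem needs only an approximate version of (4.1) at the vertices:

$$A(\theta)\le-\beta E\log\sum_j\theta^{(j)}p_{e_j}(Z)+\bar R\qquad\forall\theta\in\Theta.\tag{4.3}$$

Under (1.1) this holds with $\bar R=0$. The hypothesis of Theorem 4.1 in [10] gives $\sum_j\theta^{(j)}p_{e_j}\le e^{R/\beta}p_\theta$ for the function $R$ appearing there, and hence (4.3) with $\bar R=ER(Z)$. Thus both main theorems of [10] are covered.

THEOREM 4.1. *Assume (4.3). For $x>0$ put*

$$L=2+\log\frac{2M}{\gamma\eta},\qquad B=L+2\log\Big(1+\frac{6(L+x+2)}{\lambda(1-\eta)^2}\Big).$$

*Then, for all $n\ge1$, with probability at least $1-e^{-x}$,*

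$$A(\hat\theta_n)\le\min_jA(e_j)+\bar R+\frac{\beta}{(1-\gamma/2)n}\Big[\frac{\log M+\lambda}{\eta}+\frac{(x+2)B}{1-\eta}\Big].\tag{4.4}$$

*The expectation $E_nA(\hat\theta_n)$ satisfies the same bound without the second term in the brackets.*

Three choices of the parameters are of interest.

(a) Take $\eta=1/2$ and $\gamma=1$. For every $x\ge\lambda$, the last term of (4.4) is at most $C\beta x\log(Mx/\lambda)/n$. With $\lambda=x$ we obtain (1.3). With $\lambda=2$ we obtain one aggregate for all confidence levels, at the price that Section 2 shows to be necessary.

(b) Suppose that $\tau=\min(x,\log M)^{-1/2}\le1/2$, and take $\lambda=x$ and $\eta=\gamma=\tau$. Then $B\le\log M+C\log\log M$ and $(\log M+x)/\tau\le2\tau x\log M$. The last term of (4.4) is therefore at most $(1+C\tau)\beta x(\log M)/n$.

(c) Take $\lambda=2$, with $\eta$ close to 1 and $\gamma$ close to 0. For large $M$, the bound in expectation then has a constant arbitrarily close to that of (1.2).

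For the second theorem, write $s\wedge n=\min(s,n)$ and define

$$H(s)=(s\wedge n)\log\frac{eM}{s\wedge n},\qquad1\le s\le M.$$

THEOREM 4.2. *For every $n\ge1$ and $\lambda\ge2$ there is an estimator $\bar\theta_n$, not depending on $P$, with the following property. If (1.1) holds, then for every $x\ge\lambda$, with probability at least $1-e^{-x}$,*

$$A(\bar\theta_n)\le\inf_{\theta\in\Theta}\Big\{A(\theta)+\frac{C\beta H(|\theta|_0)}n\Big\}+\frac{C\beta x\log(Mx/\lambda)}n.$$

*For $\lambda=2$, the expectation $E_nA(\bar\theta_n)$ satisfies the same bound without the last term.*

Let $\Delta^*(n,M,s,x)$ be the infimum of the numbers $\Delta$ with the following property: for every loss, some estimator has risk at most $\inf_{|\theta|_0\le s}A(\theta)+\Delta$ with probability at least $1-e^{-x}$, under every $P$ satisfying (1.1).

COROLLARY 4.1. *For all $n\ge1$, $M\ge2$, $1\le s\le M$ and $x\ge2$, up to absolute constants,*

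$$\Delta^*(n,M,s,x)\asymp\beta\,\frac{H(s)+(x\wedge n)\log M}{n}.$$

*Moreover, $\Delta^*(n,M,1,x)=(1+o(1))\beta x(\log M)/n$ as $M,x\to\infty$ and $x/n\to0$.*

PROOF. For $x\le n$, use Theorem 4.2 with $\lambda=x$. For $x>n$, use the barycenter of $\Theta$, whose risk is at most $\inf A+\beta\log M$ by (4.2). For the lower bound, apply Proposition 2.1(i) with $\varepsilon=(x\wedge n)/(2n)$ and (ii) with sparsity $\min(s,n,\lfloor M/2\rfloor)$, noting that $2/7>e^{-2}$. The last assertion follows from choice (b) and from Proposition 2.1(i) with $\varepsilon\uparrow1-e^{-x/n}$. □

Both theorems rest on three lemmas about the general recursion. Fix an index $k$ with $A(\vartheta_k)<\infty$, so that $f_k(Z)>0$ almost surely. Set

$$\ell_k=\log\frac1{\pi_k},\qquad y_t=(\zeta_t^{(k)})_-,\qquad\bar y=\frac1m\sum_{t=n-m}^{n-1}y_t.$$

LEMMA 4.1. *For every sample and every $t\le n$, we have $\zeta_t^{(k)}\le\ell_k+\lambda-y_t$. Moreover,*

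$$\hat w^{(k)}\ge\frac{\gamma\sigma_k}{2e(1+\bar y/\lambda)^2}.$$

PROOF. Since $\lambda\ge2$, the function $u\mapsto e^{-u}(1+u_-/\lambda)^{-2}$ is nonincreasing. Hence $v\mapsto\psi(\lambda^{-1}\log v)$ is concave, and $W$ is a concave function of the variables $e^{\zeta^{(l)}}$. The tangent inequality in these variables gives

$$W(\zeta_{i+1})-W(\zeta_i)\le\eta\sum_l\partial_lW(\zeta_i)\big(r_i^{(l)}(Z_{i+1})-1\big)=0.$$

As $\psi>0$, we obtain $\zeta_t^{(k)}-\ell_k\le W(\zeta_t)\le W(0)=\lambda$. This proves the first claim if $\zeta_t^{(k)}\ge0$. Otherwise $\zeta_t^{(k)}=-y_t$ and the claim is immediate.

By (3.1), $\|\nabla W\|_1\le2$, so $w_t^{(k)}\ge\frac12\sigma_k(1+y_t/\lambda)^{-2}$. The arithmetic–geometric mean inequality yields

$$\hat w^{(k)}\ge\frac1{mn}\sum_{l=1}^ml\,w_{n-l}^{(k)}\ge\frac{(m!)^{1/m}}n\Big(\prod_{l=1}^mw_{n-l}^{(k)}\Big)^{1/m}.$$

Finally, $(m!)^{1/m}\ge m/e\ge\gamma n/e$, and the geometric mean of the numbers $1+y_t/\lambda$ is at most $1+\bar y/\lambda$. □

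Define the truncated excess risks

$$D_i(b)=E\min\{\log r_i^{(k)}(Z),b\},\qquad\bar D(b)=\sum_i\alpha_iD_i(b).$$

They are finite, because $r_i^{(k)}\ge f_k/\max_lf_l$.

LEMMA 4.2. *Fix $b\ge2+\log(1/\eta)$ and $x>0$. With probability at least $1-e^{-x}$,*

$$n'\bar D(b)\le\frac{\ell_k+\lambda-\bar y}\eta+\frac{b(x+1)}{1-\eta}.$$

PROOF. Put $a=(1-\eta)/b$ and $\kappa=a/\eta$. We first show that

$$(1-\eta+\eta e^u)^{-\kappa}\le1-a\min(u,b)\qquad\forall u\in\mathbb R.\tag{4.5}$$

The left-hand side decreases in $u$, so it suffices to consider $u\le b$. Let $F(u)=1-au-(1-\eta+\eta e^u)^{-\kappa}$. Then $F(0)=0$ and $F'=a(e^g-1)$, where

$$g(u)=u-(\kappa+1)\log(1-\eta+\eta e^u).$$

The function $g$ is concave, with $g(0)=0$ and $g'(0)=1-\eta-a>0$. Thus $F$ decreases on $(-\infty,0]$, and on $[0,\infty)$ it first increases and then decreases. It remains to check that $F(b)\ge0$. With $v=\log(1/\eta)$ we have $F(b)\ge e^{-v}-e^{-\kappa(b-v)}$, and

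$$\kappa(b-v)=(e^v-1)\Big(1-\frac vb\Big)\ge\frac{2(e^v-1)}{2+v}\ge v.$$

This proves (4.5).

By (4.5), the conditional expectation of $\exp\{-\kappa(\zeta_{i+1}^{(k)}-\zeta_i^{(k)})\}$ given $Z_1,\dots,Z_i$ is at most $1-aD_i(b)\le e^{-aD_i(b)}$. Hence

$$\exp\Big\{a\sum_{i<t}D_i(b)-\kappa\zeta_t^{(k)}\Big\}$$

is a nonnegative supermartingale starting at 1. By the maximal inequality, with probability at least $1-e^{-x}$ it never exceeds $e^x$. Since $D_t(b)\le b\le1/a$, on this event

$$\sum_{i=0}^tD_i(b)\le\frac{\zeta_t^{(k)}}\eta+\frac{x+1}a\qquad\forall t\le n-1.$$

Apply Lemma 4.1 and average over $t$ as in (3.2). □

The next lemma removes the truncation. It requires a lower bound only on the averaged weight of $f_k$, and none on the individual weights.

LEMMA 4.3. *Let $w=\sum_ic_iv_i$ be a convex combination of positive probability vectors, and let $b\ge1+\log(1/w^{(k)})$. Wherever $f_k>0$,*

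$$\log\frac{f_k}{w^\top f}\le\sum_ic_i\min\Big\{\log\frac{f_k}{v_i^\top f},\,b\Big\}.$$

PROOF. Put $u_i=v_i^\top f/f_k$ and $u=\sum_ic_iu_i\ge w^{(k)}$. The number $-\log u+1-u_i/u$ is at most $-\log u_i$ by convexity, and at most $b$ by assumption. Average over $i$ with the weights $c_i$. □

PROOF OF THEOREM 4.1. Let $k$ minimize $A(e_k)$, which we may assume finite. Put

$$V=L+x+2,\qquad u_0=\frac{6V}{\lambda(1-\eta)^2},\qquad b_h=B+2\log h\quad(h=1,2,\dots).$$

Apply Lemma 4.2 with $b_h$ and $x+\log(h(h+1))$ in place of $b$ and $x$. With probability at least $1-e^{-x}$, its conclusion holds for all $h$. On this event choose $h=\max(1,\lceil\bar y/(\lambda u_0)\rceil)$. By Lemma 4.1,

$$1+\log(1/\hat\theta_n^{(k)})\le L+2\log(1+hu_0)\le b_h.$$

Therefore (4.3), Lemma 4.3 and the inequality $\bar y\ge(h-1)\lambda u_0$ give

$$\frac{n'}\beta\big(A(\hat\theta_n)-A(e_k)-\bar R\big)\le n'\bar D(b_h)\le\frac{\log M+\lambda}\eta-(h-1)\lambda u_0+\frac{(B+2\log h)(x+2+2\log h)}{1-\eta}.$$

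Both $\log h$ and $\log^2h$ are at most $h-1$. The right-hand side thus exceeds the brackets in (4.4) by at most

$$(h-1)\Big[\frac{2(B+x+4)}{1-\eta}-\lambda u_0\Big].\tag{4.6}$$

Since $\lambda\ge2$ and $V\ge4$,

$$\log(1+u_0)\le\log(1+3V)+2\log\frac1{1-\eta}\le V-1+\frac{2\eta}{1-\eta}.$$

Consequently $B+x+4=V+2+2\log(1+u_0)\le3V/(1-\eta)$, and (4.6) is nonpositive. This proves (4.4).

For the expectation, the inequality $\eta\log r\le\log(1-\eta+\eta r)$ and Lemma 4.1 give $\sum_{i\le t}\log r_i^{(k)}(Z_{i+1})\le(\log M+\lambda)/\eta$. Take expectations, average over $t$, and use the convexity of $-\log$ together with (4.3). □

Theorem 4.2 needs two more lemmas. The first aggregates any number of points of $\Theta$, with a deviation term that depends only on the dimension of $\Theta$. We use the Minkowski–Radon inequality [3]: if $K$ is a compact convex set of dimension at most $M-1$ with centroid $g$, then for every $\theta\in K$,

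$$g=\frac1M\theta+\Big(1-\frac1M\Big)\theta'\quad\text{for some }\theta'\in K.\tag{4.7}$$

Centroids and volumes are always taken in the affine hull.

LEMMA 4.4. *Assume (4.1). Given $\vartheta_1,\dots,\vartheta_N\in\Theta$, $\pi$ and $\lambda\ge2$, there is an estimator $g$ such that, for each $k$ and each $x\ge\lambda$, with probability at least $1-e^{-x}$,*

$$A(g)\le A(\vartheta_k)+C\beta\,\frac{\ell_k+x\log(Mx/\lambda)}n.$$

PROOF. Run the recursion $N+1$ times on the same sample, with $\eta=1/2$ and $\gamma=1$. Run $0$ uses $\sigma=\pi$, and run $l\ge1$ uses $\sigma=\delta_l$. Let $\hat w_l$ be the output of run $l$, and put $\theta_l=\sum_j\hat w_l^{(j)}\vartheta_j$. Set $\ell_0=0$ and $\ell_l=\log(1/\pi_l)$ for $l\ge1$. Let $\mathcal C$ be the set of probability vectors $(c_0,\dots,c_N)$ with $\sum_lc_l\ell_l\le\lambda$. Define $g$ as the centroid of the polytope

$$K=\Big\{\sum_lc_l\theta_l:c\in\mathcal C\Big\}.$$

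Fix $k$ with $A(\vartheta_k)<\infty$, and put

$$t=\frac\lambda{\lambda+\ell_k},\qquad G=3+3\log\frac{Mx}{t\lambda},\qquad b_h=2G+2\log h.$$

Apply Lemma 4.2 to coordinate $k$ of run $l$, with $b_h$ and $x+\ell_l+\log(2h(h+1))$ in place of $b$ and $x$. Since $\sum_{l\ge0}e^{-\ell_l}=2$, the conclusions hold for all $l$ and $h$ with probability at least $1-e^{-x}$. We work on this event.

The point $(1-t)\theta_0+t\theta_k$ belongs to $K$. By (4.7), we can therefore write $g=\sum_lc_l\theta_l$ with $c\in\mathcal C$ and $c_k\ge t/M$. Put $w=\sum_lc_l\hat w_l$, so that $g=\sum_jw^{(j)}\vartheta_j$.

Let $\bar y$ refer to coordinate $k$ of run $k$. Set $Y=c_k\bar y$ and $h=1+\lfloor Y/(xG)\rfloor$. Lemma 4.1, applied to run $k$, gives

$$1+\log\frac1{w^{(k)}}\le2+\log\frac{2M}t+2\log\Big(1+\frac{MY}{t\lambda}\Big)\le G+2\log(1+Y/x)\le b_h.$$

The last step uses $1+Y/x\le h(1+G)$ and $2\log(1+G)\le G$.

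Now apply (4.1), and then Lemma 4.3 to the iterates of all runs with the weights $c_l\alpha_i$. Using $\sum_lc_l\ell_l\le\lambda\le x$, we obtain

$$\begin{aligned}\frac{n'}\beta\big(A(g)-A(\vartheta_k)\big)&\le2(\ell_k+\lambda-Y)+2b_h\big(x+\lambda+1+\log4+2\log h\big)\\&\le2(\ell_k+\lambda)+2xG\big[(2+\log h)(4+\log h)-(h-1)\big].\end{aligned}$$

The expression in square brackets is bounded above uniformly in $h\ge1$. Finally, $1/t\le(x/\lambda)(1+\ell_k/x)$, so $xG\le3x+6x\log(Mx/\lambda)+3\ell_k$. Since $n'\ge n/2$, the lemma follows. □

The last lemma replaces discretization, which would cost a factor $\log n$. It uses a tempered posterior, as in [17], and a comparison of volumes by homothety, as in [2].

LEMMA 4.5. *Assume (1.1). Let $K\subset\Theta$ be a compact convex set of dimension $d$ on which $A$ is finite and continuous. Let $\mu_K$ be the probability measure on $K$ with density proportional to $\prod_{i=1}^np_\theta(Z_i)^{1/2}$. For $u>0$, with probability at least $1-2e^{-u}$,*

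$$\mu_K\Big\{A\le\min_KA+\frac{\beta(d+1)}n\Big\}\ge e^{-3(d+1)-3u/2}.$$

PROOF. The case $d=0$ is trivial. Let $\theta_*$ minimize $A$ on $K$, and put $p_*=p_{\theta_*}$ and $\Delta=(A-A(\theta_*))/\beta$. For $\theta\in K$ and $0<t<1$, let $\theta_t=(1-t)\theta_*+t\theta$. By (1.1),

$$(1-t)E\frac{p_*}{p_{\theta_t}}+tE\frac{p_\theta}{p_{\theta_t}}\le1.\tag{4.8}$$

By Jensen's inequality, the two expectations are at least $e^{\Delta(\theta_t)}\ge1$ and $e^{\Delta(\theta_t)-\Delta(\theta)}$, respectively. In particular, $E[p_\theta/p_{\theta_t}]\le1$.

The variable $U=p_*/p_{\theta_t}$ satisfies $E[U-1-\log U]\le t/(1-t)$, so $U\to1$ in probability as $t\to0$. Fatou's lemma gives

$$E[p_\theta/p_*]\le1\qquad\forall\theta\in K,\tag{4.9}$$

which is the central condition of [7].

Write $T\theta=(\theta+\theta_*)/2$. Taking $t=1/2$ in (4.8) and using $2-e^v\le e^{-v}$, we get

$$E\frac{p_\theta}{p_{T\theta}}\le e^{-\Delta(T\theta)},\qquad E\frac{p_*}{p_{T\theta}}\le e^{\Delta(\theta)}.\tag{4.10}$$

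The Cauchy–Schwarz inequality, the first bound in (4.10), and (4.9) at $T\theta$ yield

$$E\sqrt{p_\theta/p_*}\le e^{-\Delta(T\theta)/2}\le e^{-\Delta(T^2\theta)},\tag{4.11}$$

where the last step uses the convexity of $\Delta$.

Let $S=\{\theta\in K:n\Delta(\theta)\le d+1\}$. For $v\ge d+1$, the homothety with center $\theta_*$ and ratio $(d+1)/v$ maps $\{n\Delta\le v\}$ into $S$. Hence $\operatorname{vol}S>0$ and

$$\int_Ke^{-n\Delta}=\int_0^\infty e^{-v}\operatorname{vol}\{n\Delta\le v\}\,dv\le\Big(1+\frac{d!}{(d+1)^d}\Big)\operatorname{vol}S\le2\operatorname{vol}S.$$

Put $\Lambda(\theta)=\prod_ip_\theta(Z_i)/p_*(Z_i)$. By (4.11) with a change of variables, and by the second bound in (4.10),

$$E_n\int_K\Lambda^{1/2}\le2\cdot4^d\operatorname{vol}S,\qquad E_n\int_S\frac{d\theta}{\Lambda(T\theta)}\le e^{d+1}\operatorname{vol}S.$$

In particular, $\mu_K$ is almost surely well defined. With probability at least $1-2e^{-u}$, neither integral exceeds $e^u$ times its bound. On this event, the inclusion $TS\subset S$ and Jensen's inequality for $v\mapsto v^{-1/2}$ give

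$$\int_S\Lambda^{1/2}\ge2^{-d}\int_S\Lambda(T\theta)^{1/2}d\theta\ge2^{-d}e^{-(d+1+u)/2}\operatorname{vol}S.$$

Divide by $\int_K\Lambda^{1/2}$ and use $\log8+1/2<3$. □

PROOF OF THEOREM 4.2. For $n=1$ the barycenter of $\Theta$ suffices. Otherwise we split the sample. This affects only the constants, so we assume that two independent samples of size $n$ are available.

*Construction.* For a nonempty $J\subset\{1,\dots,M\}$, let $F_J$ be the corresponding face of $\Theta$ and $g_J$ its barycenter. Put

$$K_J=\frac{nF_J+g_J}{n+1},\qquad\omega_J=2^{-|J|-1}\binom M{|J|}^{-1}.$$

From the first sample, form the measure $\sum_J\omega_J\mu_{K_J}$, taking $\mu_{K_J}$ uniform if its density cannot be normalized. Its mass is at most $1/2$. Complete it to a probability measure $\mu$ by adding a multiple of the uniform law on $\Theta$.

Let $N=1+\lceil e^{6M+3n}\rceil$. Let $\vartheta_1$ be the barycenter of $\Theta$, and draw $\vartheta_2,\dots,\vartheta_N$ independently from $\mu$. Apply Lemma 4.4 to these points on the second sample, with $\pi_k\propto k^{-2}$, so that $\ell_k\le\log(2k^2)$. Call the result $g$. The estimator $\bar\theta_n$ is the conditional expectation of $g$ given the two samples.

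*Mass of the good set.* Fix $\theta$ with $A(\theta)<\infty$. Let $J$ be its support, $s=|J|$, $H=H(s)$, and

$$S=\{A\le A(\theta)+2\beta H/n\}.$$

We claim that for every $u>0$, with probability at least $1-2e^{-u}$,

$$\mu(S)\ge e^{-6H-3u/2}.\tag{4.12}$$

Suppose first that $s\le n$. By (4.2), the convex function $A$ is finite, hence continuous, on the relative interior of $F_J$, which contains $K_J$. Also by (4.2), $\min_{K_J}A\le A(\theta)+\beta/n$. Since $\omega_J\ge e^{-3H}$ and $s\le H$, Lemma 4.5 with $d=s-1$ gives (4.12).

If $s>n$, put $t=n/(n+M)$. By (4.2), $S$ contains $t\theta+(1-t)\Theta$. The uniform measure of this set is $(1-t)^{M-1}\ge e^{-n}$. Thus $\mu(S)\ge e^{-n}/2$, and (4.12) holds surely.

*Tail of $A(g)$.* Let $\xi=n\max\{A(g)-A(\theta),0\}/\beta$, and let $\mathbb P,\mathbb E$ refer to the samples and the draws jointly. We show that

$$\mathbb P\big\{\xi>C\big(H+u\log(Mu/\lambda)\big)\big\}\le4e^{-u}\qquad\forall u\ge\lambda.\tag{4.13}$$

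For $u>n$, use Lemma 4.4 with $k=1$ and the bound $A(\vartheta_1)\le A(\theta)+\beta\log M$.

For $u\le n$, at least $\lceil e^{6H+3u}\rceil$ draws are made, because $H\le M$. On the event (4.12), one of the first $\lceil e^{6H+3u}\rceil$ draws falls in $S$ with conditional probability at least $1-e^{-u}$. The first such index $k$ is independent of the second sample and satisfies $\ell_k\le C(H+u)$. Lemma 4.4, applied conditionally, gives (4.13).

*Removal of the randomization.* Fix $x\ge\lambda$, and put $a=C(H+x\log(Mx/\lambda))$ with the constant of (4.13). Taking $u=vx$ gives $\mathbb P(\xi>2av^2)\le4e^{-vx}$ for $v\ge1$. By integration,

$$\mathbb E\Big(\frac\xi{2a}\Big)^x\le1+\frac{4\Gamma(2x+1)}{x^{2x}}\le5\cdot4^x\le9^x.$$

Since $A$ is convex, Jensen's inequality gives the same moment bound with $\bar\theta_n$ in place of $g$. By Markov's inequality, $A(\bar\theta_n)\le A(\theta)+18e\beta a/n$ with probability at least $1-e^{-x}$. This bound is nonrandom, so we may pass to the infimum over $\theta$ along a minimizing sequence. The assertion in expectation follows from the moment bound with $x=\lambda=2$, since $H\ge\log M$. □

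REMARK. The exact constant for fixed $x$ is not determined here. Unlike $\hat\theta_n$, the estimator $\bar\theta_n$ is not computationally efficient.

**5. Examples.** The theorems apply to every model for which the corresponding hypothesis is verified in [10]. We describe three cases that allow a direct comparison with later work.

1. *Density estimation with KL loss.* Let $Z$ have an arbitrary density $q$, let $q_1,\dots,q_M$ be arbitrary densities, and put $q_\theta=\sum_j\theta^{(j)}q_j$. On $\{q>0\}$ take $Q=\log(q/q_\theta)$. Then $A(\theta)$ is the KL divergence $\mathcal K(q,q_\theta)$, and (1.1) holds with $\beta=1$. Our procedures are unchanged when a function of $z$ is added to $Q$, so they do not use $q$.

COROLLARY 5.1. *Let $x\ge2$, and take $\lambda=x$, $\eta=1/2$, $\gamma=1$. Each of the following inequalities holds with probability at least $1-e^{-x}$:*

$$\mathcal K(q,q_{\hat\theta_n})\le\min_j\mathcal K(q,q_j)+\frac{Cx\log M}n,\qquad\mathcal K(q,q_{\bar\theta_n})\le\inf_{\theta\in\Theta}\mathcal K(q,q_\theta)+C\,\frac{M+x\log M}n.$$

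Thus both well-specified rates of [6] hold under arbitrary misspecification, with constant 1 in front of the oracle risk.

2. *Exponentially concave stochastic optimization.* Replace the simplex by any compact convex set $\Theta$ of dimension $d\ge1$, and assume (1.1). The proof of Theorem 4.2 applies with $M=H=d+1$. Take $\vartheta_1$ to be the centroid of $\Theta$, whose risk is controlled by (4.2) and (4.7). Take $\mu=\mu_K$ with $K=(n\Theta+\vartheta_1)/(n+1)$. For $\lambda=x\ge2$ we get, with probability at least $1-e^{-x}$,

$$A(\bar\theta_n)\le\inf_\Theta A+C\beta\,\frac{d+x\log(d+1)}n.$$

In contrast with the bounds of Mehta [13], no boundedness or Lipschitz condition is needed.

3. *Bounded losses.* The optimality in Corollary 4.1 refers to the whole class (1.1), and particular losses allow better bounds. Suppose that (1.1) holds and that $Q(z,e_j)-Q(z,e_k)\le\beta b$ for all $z,j,k$, where $b\ge3$. The truncation in Lemma 4.2 is then inactive. With $\eta=1/2$, $\gamma=1$ and $\lambda=2$, the excess risk of $\hat\theta_n$ is at most $4\beta(\log M+2+b(x+1))/n$ with probability at least $1-e^{-x}$. The aggregate therefore attains the rate of [9] in this case as well.

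**6. Proof of Proposition 2.1.** We may take $\beta=1$.

(i) Under $P=q_j$, the excess risk is $\varepsilon\log(1/\tilde\theta_n^{(j)})$. Choose $j$ such that $\tilde\theta_n^{(j)}\le1/M$ on the all-zero sample. That sample has probability $(1-\varepsilon)^n$.

(ii) Take $s$ disjoint blocks of $v=\lfloor M/s\rfloor\ge2$ indices. Draw $J_l$ uniformly from block $l$, independently for each $l$, and put $\theta=s^{-1}\sum_le_{J_l}$. Let $m_l$ be the mass that $\tilde\theta_n$ gives to block $l$. If some $\tilde\theta_n^{(J_l)}$ vanishes, the excess risk is infinite. Otherwise, since $\prod_l(sm_l)\le1$,

$$A(\tilde\theta_n)-A(\theta)=\frac1{4n}\sum_l\log\frac1{s\tilde\theta_n^{(J_l)}}\ge\frac1{4n}\sum_l\log\frac{m_l}{\tilde\theta_n^{(J_l)}}.$$

All terms of the last sum are nonnegative.

Block $l$ is unobserved with probability at least $3/4$. Given such a sample, $J_l$ is still uniform. Fewer than $\sqrt v$ indices of the block, hence at most $v/2$, have weight greater than $m_l/\sqrt v$. Thus $\tilde\theta_n^{(J_l)}\le m_l/\sqrt v$ with probability at least $3/8$.

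It follows that this inequality holds for at least $s/8$ blocks with probability at least $(3/8-1/8)/(7/8)=2/7$. The excess risk is then at least $s(\log v)/(64n)$. Some fixed value of $(J_1,\dots,J_s)$ achieves at least this probability.

(iii) Let $\tilde q$ be the value of $q_{\tilde\theta_n}$ on the all-zero sample. The assumption gives $1-\tilde q(0)\le-\log\tilde q(0)\le\lambda/n$. Hence $\tilde q(j)\le\lambda/(n(M-1))$ for some $j\ge2$. Under $P=q_j$, this sample has probability $(1-\varepsilon)^n$, and the excess risk on it is at least

$$\varepsilon\log\frac\varepsilon{\tilde q(j)}+(1-\varepsilon)\log(1-\varepsilon)\ge\varepsilon\log\frac{\varepsilon n(M-1)}{e\lambda}.\qquad\square$$

Infinite losses are not essential here. Replace the loss in (2.1) by $-\beta\log(q_\theta+\tau)$ and let $\tau\downarrow0$. By Dini's theorem, the risks truncated at any fixed level converge uniformly on $\Theta$, for each of the finitely many laws used above. Hence Corollary 4.1 remains valid for the class of real-valued losses satisfying the hypothesis of Theorem 4.2 in [10].
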